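\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Hawking radiation with modified dispersion]
{Hawking radiation of a Schwarzschild black hole
with modified dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a scalar quantum field on a four-dimensional Schwarzschild
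black hole whose singularity is replaced by a cylindrical end. The
dispersion relation is modified, in the freely falling frame, at
wavelengths below $\e$. The modification may be subluminal or
superluminal, nonlocal and non-monotone. We prove that outside the
horizon every partial wave converges to the Unruh state as $t\to\infty$
and $\e\to0$, with no relation imposed between $t$ and $\e$. Thus the
radiation has the Hawking temperature and the relativistic grey-body
factors at arbitrarily late times. The main tool is a local energy
estimate which is uniform in $\e$.
\end{abstract}

\maketitle

\section{Introduction}

Hawking \cite{Haw} predicted that a black hole of surface gravity
$\kappa$ radiates at temperature $\kappa/2\pi$. In his calculation, a
quantum observed at time $t$ descends from a mode of wavelength about
$e^{-\kappa t}$. If relativistic field theory fails below a length $\e$,
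the calculation therefore covers only times
$t\lesssim\kappa^{-1}\log(1/\e)$. This is the {\em trans-Planckian
problem}; see \cite{J91,J26}. Unruh \cite{U95} proposed to test the
prediction by changing the dispersion relation at short wavelengths. One
then asks whether the radiation persists for all time, and whether it
depends on the change. We answer both questions for each partial wave of
a scalar field on Schwarzschild.

\medskip
{\bf The model.}
We choose units in which the horizon has radius $1$, so that
$\kappa=1/2$. On $\R_t\times\R_x\times S^2$ consider the metric
\[
-dt^2+(dx-v(x)\,dt)^2+r(x)^2g_{S^2},
\]
where $v$ and $r>0$ are smooth. Fix any $0<x_0<1$, and assume
\begin{equation}\label{geom}
\begin{aligned}
&r=x,\quad v=-x^{-1/2}\quad\text{for }x\ge x_0,\qquad
r\text{ is constant near }-\infty,\\
&v'\ge c_0\jx^{-3/2},\qquad |v^{(j)}|\le C_j\jx^{-1/2-j}\quad(j\ge1).
\end{aligned}
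\end{equation}
Here $\jx=(1+x^2)^{1/2}$, and $c_0$ denotes a positive constant. The
region $x\ge x_0$ is exactly Schwarzschild, in Painlev\'e--Gullstrand
coordinates. Some prescription for the interior is needed, since
superluminal waves can leave it. Our limit does not depend on the choice
made in \eqref{geom}.

Let $\Delta$ be the Laplacian of a slice $t=\text{const}$. In the wave
equation we replace $-\Delta$ by $-\Delta\,c(\e\sqrt{-\Delta})^2$. The
phase velocity $c$ is smooth, even and positive, and
\begin{equation}\label{disp}
c(0)=1,\qquad |c^{(j)}(k)|\le C_j\la k\ra^{-j}c(k),\qquad
\la k\ra c(k)\ge c_0 .
\end{equation}
Examples are Unruh's law $c=\tanh k/k$, Bogoliubov's law
$c=(1+k^2)^{1/2}$, square roots of positive even polynomials, and laws
with a roton minimum.

Write a partial wave as $r^{-1}\phi(t,x)Y_{\ell m}$, with $Y_{\ell m}$ a
real spherical harmonic. Put $\nu^2=\ell(\ell+1)$, $h=r'/r$, $\p=\p_x$ and
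\[
L=-\p^2+V,\quad V=\frac{r''}{r}+\frac{\nu^2}{r^2},\quad
\lambda=\sqrt L,\quad \Omega_\e=\lambda\,c(\e\lambda),\quad X=v(\p-h).
\]
The field $\phi$ and its momentum $\pi$ satisfy
\begin{equation}\label{field}
\dot\phi=\pi-X\phi,\qquad \dot\pi=-\Omega_\e^2\phi+X^*\pi .
\end{equation}
For $\e=0$ this is the covariant wave equation. The flow preserves
$\sigma(u_1,u_2)=\int(\pi_1\phi_2-\phi_1\pi_2)\,dx$, where
$u_j=(\phi_j,\pi_j)$.

The quantum field $\hat u(t)$ solves \eqref{field} with data
\[
\hat\phi(0)=(2\Omega_\e)^{-1/2}(a+a^*),\qquad
\hat\pi(0)=-i(\Omega_\e/2)^{1/2}(a-a^*),
\]
where $a,a^*$ act on the bosonic Fock space $\mathcal F$ over $L^2(\R)$.
The Fock vacuum is the {\em free-fall vacuum}. Our observables are
\[
\Phi_\e(t,f)=\sigma(f,\hat u(t)),\qquad
f\in C_0^\infty((1,\infty);\R^2).
\]
They are defined by moving the classical flow onto $f$.

The solution of the relativistic equation with data $f$ has radiation
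fields $\psi_I$ at past null infinity and $\psi_H$ on the past horizon;
see section \ref{past}. The {\em Unruh state} \cite{U76,DK,DMP} is the
centered Gaussian state with variance
\begin{equation}\label{unruh}
\N_U(f)=\int_\R\Big(|\omega|\,|\hat\psi_I(\omega)|^2
+\omega\coth\frac{\pi\omega}{\kappa}\,|\hat\psi_H(\omega)|^2\Big)d\omega ,
\end{equation}
the Fourier transform being unitary. This exceeds the variance in the
static vacuum by
$4\int_0^\infty\omega|\hat\psi_H|^2(e^{2\pi\omega/\kappa}-1)^{-1}d\omega$,
which is Planck's law. The grey-body factor is contained in the map
$f\mapsto\psi_H$.

\medskip
{\bf Earlier work.}
For $\e=0$ the Hawking effect is a theorem; see Dimock and Kay \cite{DK},
Fredenhagen and Haag \cite{FH}, and Bachelot \cite{Bach}. For $\e>0$ the
thermal spectrum was found numerically by Unruh \cite{U95} and by Corley
and Jacobson \cite{CJ}. It was derived by matched asymptotics in
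\cite{BMPS,Cor,CPF}; see also \cite{DLS}.

The closest statement to ours is that of Unruh and Sch\"utzhold
\cite{US}. They argue that the effect is universal if the preferred frame
falls freely, the short waves start in their ground state, and their
evolution is adiabatic. Their calculation is in $1+1$ dimensions, for
analytic dispersion laws. It linearizes $v$ at the horizon, neglects
back-scattering, and assumes that the WKB approximation holds elsewhere.

The late-time behavior is a real issue. The conserved energy of
\eqref{field} is indefinite, so a slowly growing mode is not excluded in
advance. It is also argued in \cite{ACH} that, for some non-monotone laws
and some assumptions at the singularity, the radiation fades after a time
of order $\log(1/\e)$. We know of no published proof of Hawking's formula
in $3+1$ dimensions with $\e>0$ and unrestricted $t$.

\medskip
{\bf Main results.}
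Throughout, $\ell$ is fixed and \eqref{geom}, \eqref{disp} are assumed.

\begin{theorem}\label{main}
There is $\e_0>0$ such that the following hold for every
$f\in C_0^\infty((1,\infty);\R^2)$ and every density matrix $\Gamma$ on
$\mathcal F$.
\begin{enumerate}
\item For $0<\e\le\e_0$ there is a number $\N_\e(f)$, independent of
$\Gamma$, with
\[
\lim_{t\to\infty}\tr\big(\Gamma e^{i\Phi_\e(t,f)}\big)=e^{-\N_\e(f)/2}.
\]
\item For arbitrary sequences $\e_n\to0$ and $t_n\to\infty$,
\begin{equation}\label{joint}
\tr\big(\Gamma e^{i\Phi_{\e_n}(t_n,f)}\big)\longrightarrow e^{-\N_U(f)/2}.
\end{equation}
In particular, $\N_\e(f)\to\N_U(f)$ as $\e\to0$.
\item In the free-fall vacuum,
\[
\lim_{\e\to0}\ \sup_{t\ge0}\,
\big|\la\Phi_\e(t,f)^2\ra-\la\Phi_0(t,f)^2\ra\big|=0 .
\]
\end{enumerate}
\end{theorem}

One may also start from the ground state of a geometry with no horizon.

\begin{theorem}\label{form}
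Let $\theta(t)$ be smooth, with $\theta=0$ for $t\le-1$ and $\theta=1$
for $t\ge0$. Replace $v$ by $\theta(t)v$, and prescribe the Fock
representation and the state $\Gamma$ at $t=-1$. Then \eqref{joint} holds.
\end{theorem}

\begin{remark}
The same proofs apply to finite sums of partial waves. We claim neither
uniformity in $\ell$ nor a rate of convergence. The metric is prescribed,
so there is no back-reaction. Laws whose frequency returns to zero, such
as that of a lattice, are excluded by \eqref{disp}.
\end{remark}

The proof rests on one observation. In the freely falling frame the
red-shift is not confined to the horizon: $v'>0$ everywhere. It can be
measured by powers of $L$, and these {\em commute with the dispersion}.
This controls high frequencies for every law $c$ at once, while at
bounded frequencies the dispersion is a small perturbation.

Several ingredients are adapted from earlier work. The red-shift
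estimate, its improvement under differentiation, and the $r^p$ weights
are due to Dafermos and Rodnianski \cite{DR1,DR2,DR3}; see also Vasy
\cite{Vasy}. Our Morawetz current is a variant of those in
\cite{BS,DR1,MMTT}. Grillakis, Machedon and Margetis \cite{GMM} bound a
Bogoliubov transformation for all time by integrating its pair-creation
term against a decay estimate. We do this for a single observable, after
one step of the adiabatic iteration (cf.\ \cite{LR}). The scaling at the
horizon in section \ref{past} is as in \cite{FH}.

In section \ref{calc} we set up the calculus. Section \ref{mult}
constructs a monotone quantity for $\e=0$, and section \ref{apr} derives
from it estimates uniform in $\e$ and $t$. Section \ref{past} computes the
relativistic limit. Pair creation is estimated in section \ref{pair}, and
the theorems are proved in section \ref{end}. The Appendix contains the
computation of the Morawetz current. Constants may depend on $\ell$, $c$,
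the metric and $f$, but not on $\e$ or $t$. Unmarked norms are those of
$L^2(\R)$.

\section{Symbol calculus and a change of variables}\label{calc}

We first rewrite \eqref{field} so that the vacuum does not depend on
$\e$. Abbreviate $c=c(\e\lambda)$, and replace $(\phi,\pi)$ by
$(c^{1/2}\phi,c^{-1/2}\pi)$. This preserves $\sigma$, and the equation
becomes
\begin{equation}\label{eq}
\dot u=A_\e u:=cJu+(-X_\e\phi,\ X_\e^*\pi),
\end{equation}
where $Ju=(\pi,-L\phi)$ and $X_\e=c^{1/2}Xc^{-1/2}$. From now on we use
these variables. Let $b_\e(t)$ be the solution of \eqref{eq} with
$b_\e(0)=(c^{1/2}f_1,c^{-1/2}f_2)$. Then
\begin{equation}\label{obs}
\Phi_\e(t,f)=a(g)+a^*(g),\qquad
g=2^{-1/2}(\lambda^{-1/2}\pi-i\lambda^{1/2}\phi),
\end{equation}
with $(\phi,\pi)=b_\e(-t)$. The vacuum variance is
$\|g\|^2=\N(b_\e(-t))$, where
\[
\N(u)=\tfrac12\big(\|\lambda^{1/2}\phi\|^2+\|\lambda^{-1/2}\pi\|^2\big).
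\]
Thus we have to follow a classical solution backward in time. We use the
same letter for a quadratic form and its symmetric bilinear form.

Put $\Lambda=(1+L)^{1/2}$, $w=\jx^{-3/4}$ and
$\rho^2=\jx^{-7/2}+\nu^2w^2r^{-3/2}$. Then $v'\approx w^2$ and
\[
\rho\lesssim w,\qquad w(|V|+|h|+\nu/r)\lesssim\rho,\qquad
|V'|+w^2|V|\lesssim\rho^2 .
\]
We use the norms
\begin{align*}
|u|_s^2&=\|\phi\|_{H^{s+1/2}}^2+\|\pi\|_{H^{s-1/2}}^2,&
\|u\|_*&=\|\phi\|+\|\lambda^{-1}\pi\|,\\
\|u\|_{Y^j}&=\|w\pi\|_{H^j}+\|w\phi_x\|_{H^j}+\|\rho\phi\|,&
\|u\|_{\E}&=\|\lambda\phi\|+\|\pi\|,
\end{align*}
and $\|F\|_{Z^j}=|w^{-1}F|_{j+1/2}$. Both $|\sigma(u_1,u_2)|$ and
$|\N(u_1,u_2)|$ are at most $\|u_1\|_*\|u_2\|_\E$.

We have $\|\lambda\phi\|^2=\int r^2(\phi/r)_x^2+\nu^2\phi^2/r^2$. Hardy's
inequality for $\phi/r$, on $x>1$ and then on $x<1$, gives
\begin{equation}\label{hardy}
\|\lambda\phi\|\approx\|\phi_x\|+\|\phi/\jx\|+\nu\|\phi/r\|.
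\end{equation}
By duality, $\|\lambda^{-1}\p\phi\|\lesssim\|\phi\|$ and
$\|\lambda^{-1}\pi\|\lesssim\|\jx\pi\|$.

For a weight $M(x,\xi)$, let $\Psi^k(M)$ be the class of
pseudodifferential operators whose symbols satisfy
\[
|\p_x^i\p_\xi^jq|\le C_{ij}M\jx^{-i}\la\xi\ra^{k-j}
\]
uniformly in $\e\in[0,1]$. The weights will be products of powers of
$\jx$, $\rho$, $\la\xi\ra$ and $c(\e\xi)$. By \eqref{disp} they are
slowly varying and temperate, uniformly in $\e$. We use the composition,
boundedness and G\aa rding theorems of this calculus
\cite[Ch.~18]{Hor}. A commutator gains the factor
$\jx^{-1}\la\xi\ra^{-1}$. Set $D=-i\p$.

\begin{lemma}\label{fc}
Let $M=\la\xi\ra^kc(\e\xi)^p$, let $g$ be even with
$|g^{(j)}(\xi)|\le C_j\la\xi\ra^{-j}M$, and let $G=g(\lambda)$. Then
\begin{gather}
G-g(D)\in\Psi^{-2}(M),\qquad [\p,G]\in\Psi^{-2}(\jx^{-3}M),\label{fc1}\\
[X,G]\in\Psi^{-1}(w^2M)\,\p+\Psi^{-1}(w^2\jx^{-1}M),\label{fc2}\\
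[X,G]+v'Dg'(D)\in\Psi^{-1}(w^2M).\label{fc3}
\end{gather}
\end{lemma}

\begin{proof}
This is the usual functional calculus (see \cite{HV}); we check the
weights. Write $g(\xi)=g_1(\xi^2)$. Define $P_0=1$ and
$P_{j+1}=LP_j-P_jD^2$. For $j\ge1$, $P_j$ is a differential operator of
order at most $j-1$, with coefficients polynomial in $V$ and its
derivatives. With $R_z=(D^2-z)^{-1}$ we have
\[
(L-z)^{-1}=\sum_{j<n}(-1)^jP_jR_z^{j+1}+(-1)^n(L-z)^{-1}P_nR_z^{n}.
\]
In the Helffer--Sj\"ostrand formula the sum produces
$\sum_{j<n}P_jg_1^{(j)}(D^2)/j!$, whose $j$th term lies in
$\Psi^{-j-1}(M)$ for $j\ge1$.

By Beals' commutator criterion, both resolvents lie in
$\Psi^{-2\alpha}(1)$ for $0\le\alpha\le1$, with seminorms
$O(\la z\ra^{\alpha-1}(\la z\ra/|\Im z|)^C)$. Take $\alpha=3/4$. For
large $n$ the remainder integral converges in $\Psi^{-n/2}(1)$.
Commuting any term with $\p$ produces a derivative of $V$, which is a
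symbol of size $\jx^{-3}$. This proves \eqref{fc1}. The other assertions
follow from
\[
[X,G]=[v,G]\p+v[\p,G]-[vh,G]
\]
and the bound $|v'|+|vh|\lesssim w^2$.
\end{proof}

In particular, $P:=X_\e-X=c^{1/2}[X,c^{-1/2}]$ satisfies
\begin{equation}\label{P}
P\in\Psi^{-1}(w^2)\,\p+\Psi^{-1}(w^2\jx^{-1}).
\end{equation}
The functions $c(\e\xi)^{\pm1/2}-1$ and $c(\e\xi)-1$ are $O(\e)$ as
symbols of some fixed large order. So $\e^{-1}P$ satisfies \eqref{P} with
$-1$ replaced by a fixed large order. Split $X_\e=X^a+m$ into its
antisymmetric and symmetric parts. Then $m$ and $X^a-X$ lie in
$\Psi^0(w^2)$, and \eqref{fc3} also holds for $X^a$.

\begin{lemma}\label{local}
For $0\le\e\le1$, equation \eqref{eq} has a unique global solution for
data in $H^\infty=\bigcap H^s$. It satisfies
$|u(t)|_s\le C_se^{C_s|t|}|u(0)|_s$, and $\|u(t)\|_*$ is finite if
$\|u(0)\|_*$ is. As $\e\to0$, $b_\e(t)\to b_0(t)$ in every $|\cdot|_s$
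and in $\|\cdot\|_*$, locally uniformly in $t$. The same holds with
$\theta(t)X_\e$ in place of $X_\e$.
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be smooth and even, with $\chi=0$ on $[0,1]$ and
$\chi=1$ on $[2,\infty)$. Define
\begin{equation}\label{Ns}
\N_s(u)=\tfrac12\big(\la\phi,G_+\phi\ra+\la\pi,G_-\pi\ra\big),\qquad
G_\pm=\chi(\lambda)\lambda^{2s\pm1}.
\end{equation}
The term $cJ$ conserves $\N_s$. By \eqref{fc3}, the derivative of
$\N_s+\|e^{-L}u\|^2\approx|u|_s^2$ is $O(|u|_s^2)$. This gives uniqueness
and the bound. It gives existence too, since it also holds after
truncating $A_\e$ by spectral projections of $L$.

By \eqref{hardy} and \eqref{P},
\begin{equation}\label{XL}
\|X_\e\phi\|_{H^j}\lesssim\|\Lambda^j\lambda\phi\|,\qquad j=0,1.
\end{equation}
Hence $\|\lambda^{-1}\dot\pi\|\lesssim\|c\lambda\phi\|+\|\pi\|$, which
controls $\|u\|_*$. Finally, $b_0(t)$ has compact support. So $b_\e-b_0$
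solves \eqref{eq} with data and source that are $O(\e)$ in the Schwartz
space.
\end{proof}

\section{A multiplier for the relativistic equation}\label{mult}

Our aim here is a coercive quadratic form which decreases along
\eqref{eq} when $\e=0$, and which tolerates the dispersion. Call a form
{\em admissible} if
\[
Q(u)=\int q_1(\pi^2+\phi_x^2+V\phi^2)+2q_2\pi\phi_x+2q_3\pi\phi+q_4\phi^2 ,
\]
where $q_1,q_2$ are bounded, $q_1',q_2',q_3$ are symbols of order $-3/2$
in $x$, and $q_4$ is a symbol of order $-5/2$. Such a form satisfies
\begin{equation}\label{QF}
|Q(u,F)|\lesssim\|u\|_{Y^0}\|F\|_{Z^0}.
\end{equation}

Put $n_\pm=\frac12(\pi+vh\phi\pm\phi_x)$ and $\U=V-(v^2r')'/r$. For
$x\ge x_0$ we have $\U=\nu^2x^{-2}+x^{-3}$. When $\e=0$, equation
\eqref{eq} says that
\[
2n_\pm=\phi_t+(v\pm1)\phi_x,\qquad
\p_tn_\pm+\p_x\big((v\mp1)n_\pm\big)=-\tfrac12\U\phi .
\]
For any functions $\alpha(x)$ and $\W(x)$ it follows that
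\begin{multline}\label{null}
\p_t\big[\alpha(n_\pm^2+\tfrac14\W\phi^2)\big]
+\p_x\big[\alpha((v\mp1)n_\pm^2+\tfrac14(v\pm1)\W\phi^2)\big]\\
=(\alpha'(v\mp1)-\alpha v')n_\pm^2+\tfrac14(\alpha(v\pm1)\W)'\phi^2
+\alpha(\W-\U)\phi n_\pm .
\end{multline}
The integral of the first bracket is admissible if $\alpha'$ has order
$-3/2$ and $\W-V$ has order $-5/2$. To see this, integrate the term
$\phi\phi_x$ by parts.

We need three currents. Adding the two identities with $\alpha=1$ gives
\begin{gather}
e_\W=n_+^2+n_-^2+\tfrac12\W\phi^2,\qquad
j_\W=(v-1)n_+^2+(v+1)n_-^2+\tfrac12v\W\phi^2,\notag\\
\p_te_\W+\p_xj_\W=-v'(n_+^2+n_-^2)+\tfrac12(v\W)'\phi^2
+(\W-\U)\phi(n_++n_-).\label{ff}
\end{gather}
Adding them with $\alpha=1\mp v$ and $\W=\U$ gives the conserved Killing
current
\[
e_K=(1-v)n_+^2+(1+v)n_-^2+\tfrac12\U\phi^2,\quad
j_K=-(1-v)^2n_+^2+(1+v)^2n_-^2 .
\]
The Morawetz current $(e_M,j_M)$ is constructed in the Appendix, on
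$x\ge x_0$. With $\mu=1-v^2$ it satisfies
\begin{equation}\label{mor}
\begin{gathered}
\p_te_M+\p_xj_M\le-c_0(\nu^2x^{-3}+x^{-4})\phi^2,\\
|e_M|\lesssim n_+^2+|\mu|n_-^2+\U\phi^2,\qquad
|j_M|\lesssim n_+^2+\mu^2n_-^2+|\mu|\phi^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{Q}
There is an admissible form $Q$ such that
\[
Q(u)\approx\|u\|_\E^2,\qquad 2Q(u,A_0u)\le-c_0\|u\|_{Y^0}^2
\qquad(u\in H^\infty).
\]
\end{lemma}

\begin{proof}
On $x\ge x_0$ let $e=e_\U+C_1e_M+C_2e_K$, and define $j$ likewise. We have
$|(v\U)'|\lesssim\nu^2x^{-7/2}+x^{-9/2}$. So for $C_1$ large
\begin{equation}\label{bulk}
\p_te+\p_xj\le-c_0\big(w^2(n_+^2+n_-^2)+(\nu^2x^{-3}+x^{-4})\phi^2\big).
\end{equation}
Next take $C_2\gg C_1$, and then $\delta>0$ small. By \eqref{mor},
$e\ge\frac12e_\U$ for $x\ge1-\delta$.

Moreover, $j\le0$ on $[1-\delta,1]$. Indeed, there
$j_\U\le-c_0(|\mu|n_-^2+\phi^2)$, whereas
\[
C_1j_M+C_2j_K\le C(\mu^2n_-^2+|\mu|\phi^2)
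\]
with $C$ independent of $\delta$. Let $\zeta$ be smooth and
nondecreasing, zero for $x\le1-\delta$ and one for $x\ge1-\delta/2$. Then
$\zeta'j\le0$.

For the interior take $\W=\nu^2r^{-2}+\jx^{-3}$. On $x\le1$ the right
side of \eqref{ff} is at most $Cw^2e_\W$. Here we use
$|\W-\U|\lesssim\jx^{-3}$, and $v\W'\le0$ near $-\infty$. Also
$j_\W\le-c_0e_\W$ on $x\le1-\delta/2$. Let $\alpha\ge0$ be smooth, zero
for $x\ge1$, and equal to $\exp(C_3\int_{-\infty}^xw^2)$ for
$x\le1-\delta/2$. For $C_3$ large,
\[
\frac d{dt}\int\alpha e_\W\le-\int_{-\infty}^{1-\delta/2}w^2e_\W
+C\int_{1-\delta/2}^1e_\W .
\]

Set $Q=\int(\zeta e+\eta\alpha e_\W)$, with $\eta>0$ so small that
\eqref{bulk} absorbs the last integral. This form is admissible, and its
density is comparable to $e_\W$. Its dissipation controls $\|wn_\pm\|^2$,
$\int\nu^2w^2r^{-3/2}\phi^2$ and $\int_1^2\phi^2$. Both claims now follow
from \eqref{hardy} and the Hardy inequalities
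\[
\|\jx^{-1-p}\phi\|\lesssim\|\jx^{-p}\phi_x\|+\|\phi\|_{L^2(1,2)},
\qquad p=0,\ \tfrac34 .\qedhere
\]
\end{proof}

The dispersion is not small at spatial infinity. Nevertheless, its effect
on an admissible form is localized.

\begin{lemma}\label{pert}
There is $N_0$ such that, for every admissible $Q$,
\[
|Q(u,(A_\e-A_0)u)|\le C_Q\,\e\,\|u\|_{Y^{N_0}}^2 .
\]
\end{lemma}

\begin{proof}
We have $(A_\e-A_0)u=(c-1)Ju+(-P\phi,P^*\pi)$. The second term is
$O(\e\|u\|_{Y^{N_0}})$ in $Z^0$, so \eqref{QF} applies to it.

For the first term let $B(u_1,u_2)=Q(Ju_1,u_2)+Q(u_1,Ju_2)$. Integration
by parts gives
\begin{multline*}
B(u,u)=\int-2q_1'\pi\phi_x-q_2'(\pi^2+\phi_x^2)+(q_2V)'\phi^2\\
+2q_3(\pi^2-\phi_x^2-V\phi^2)+q_3''\phi^2+2q_4\pi\phi .
\end{multline*}
Thus $B$ is bounded on $Y^0$.

Along the flow $e^{\tau J}$, the density
$\pi^2+(\phi_x-h\phi)^2+\nu^2\phi^2/r^2$ is conserved, and it dominates
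its flux. Its integral against $(1+|x|+|\tau|)^{-3/2}$ therefore
decreases with $|\tau|$. Together with $\p_\tau\phi=\pi$ and
$\rho\lesssim w$, this gives
$\|e^{\tau J}u\|_{Y^0}\lesssim\la\tau\ra^2\|u\|_{Y^0}$. Now
\[
H(\tau):=Q\big(u,(e^{\tau J}-e^{-\tau J})u\big)
=\int_0^\tau B\big(e^{-sJ}u,e^{(\tau-s)J}u\big)\,ds .
\]
Since $\|J^ju\|_{Y^0}\lesssim\|u\|_{Y^j}$, we obtain
$|H^{(j)}(\tau)|\lesssim\la\tau\ra^5\|u\|_{Y^j}^2$.

For a fixed large $k$, Fourier inversion gives
\[
\xi(c(\e\xi)-1)=(1+\xi^2)^k\int\gamma(\tau)\sin(\tau\xi)\,d\tau,\qquad
|\gamma(\tau)|\lesssim\e\la\tau\ra^{-7}.
\]
As $e^{\tau J}-e^{-\tau J}=2J\lambda^{-1}\sin(\tau\lambda)$, we conclude
that
\[
Q(u,(c-1)Ju)=\frac12\int\gamma(\tau)(1-\p_\tau^2)^kH(\tau)\,d\tau
=O(\e)\|u\|_{Y^{2k}}^2 .\qedhere
\]
\end{proof}

\section{A priori estimates}\label{apr}

Lemma \ref{pert} loses derivatives. We recover them from the red-shift,
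using the form
\[
E_N(u)=\|\lambda^{N+1}\phi\|^2+\|\lambda^N\pi\|^2 .
\]
The next lemma does not require $\e$ to be small.

\begin{lemma}\label{red}
For every sufficiently large integer $N$ and all $0\le\e\le1$,
\[
2E_N(u,A_\e u)\le-c_0\|u\|_{Y^N}^2+C\|u\|_{Y^0}^2 .
\]
\end{lemma}

\begin{proof}
The term $cJ$ contributes nothing. Put $\psi=L\phi$, so that
$E_N=\la\psi,L^{N-1}\psi\ra+\la\pi,L^N\pi\ra$. We have
$[L,X_\e]=c^{1/2}[L,X]c^{-1/2}$ and
\[
[L,X]=2v'L+\big(2(vh)'-v''\big)\p+\big((vh)''-2v'V-vV'\big).
\]
The last coefficient is a symbol of size $w\rho$. Hence, by \eqref{fc1},
the transport terms of \eqref{eq} contribute
\[
(-X^a+m)\pi\ \text{ to }\dot\pi,\qquad
(-X^a-m-2c^{1/2}v'c^{-1/2})\psi+\psi_1\ \text{ to }\dot\psi,
\]
where $\|w^{-1}\psi_1\|_{H^{N-1}}\lesssim\|u\|_{Y^{N-1}}$.

Apart from $\psi_1$, both contributions have the form $(-X^a+T)z$, with
$T\in\Psi^0(w^2)$ {\em independent of $N$}. Such a term changes
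$\la z,L^kz\ra$ at the rate $\la z,([X^a,L^k]+2L^kT)z\ra$. By \eqref{fc3}
the principal symbol here is
\[
\big(-2kv'+O(w^2)\big)\xi^{2k},
\]
with the $O$-constant independent of $k$. For $k=N-1,N$ large, its real
part is at most $-2w^2\xi^{2k}$. G\aa rding's inequality gives
\[
2E_N(u,A_\e u)\le-\|w\pi\|_{H^N}^2-\|w\psi\|_{H^{N-1}}^2
+C\|u\|_{Y^N}\|u\|_{Y^{N-1}} .
\]
Since $\phi_{xx}=V\phi-\psi$, the negative terms control $\|u\|_{Y^N}^2$
modulo $\|u\|_{Y^{N-1}}^2$. Interpolation finishes the proof.
\end{proof}

Fix $N\ge N_0$ as in this lemma, and so large that
$c(k)\lesssim\la k\ra^{N-1}$. We can now prove the basic estimate.

\begin{theorem}\label{iled}
There is $\e_0>0$ with the following property. Let $0\le\e\le\e_0$, and
let $\dot u=A_\e u+F$, with $u(t_0)\in H^\infty$ and $F\in C_0^\infty$.
Then
\begin{equation}\label{fwd}
\sup_{t\ge t_0}\|\Lambda^Nu\|_\E^2+\int_{t_0}^\infty\|u\|_{Y^N}^2dt
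\lesssim\|\Lambda^Nu(t_0)\|_\E^2+\int\|F\|_{Z^N}^2dt .
\end{equation}
If $u(t_0)=0$ and $\int\|F\|_{Z^N}^2dt\le1$, then for $R\ge4$
\begin{equation}\label{inc}
\sup_{t\ge t_0}\int_R^\infty(\pi+\phi_x)^2dx\le CR^{-1/2}+C_R\,\e ,
\end{equation}
with $C$ independent of $R$.
\end{theorem}

\begin{proof}
By Lemmas \ref{Q}, \ref{pert} and \ref{red},
\[
\frac d{dt}(Q+\eta E_N)\le-(c_0-C\eta)\|u\|_{Y^0}^2
-(c_0\eta-C\e)\|u\|_{Y^N}^2+C\|u\|_{Y^N}\|F\|_{Z^N}.
\]
Choose $\eta$ small, and then $\e_0\ll\eta$. Since
$Q+\eta E_N\approx\|\Lambda^Nu\|_\E^2$, we obtain \eqref{fwd}.

For \eqref{inc} let $\beta=(x^{-1/2}+R^{-1/2})^{-1}$ on $x\ge4$,
multiplied by a fixed cutoff so that it vanishes for $x\le3$. The form
$Q_R=\int\beta(n_+^2+\frac14\U\phi^2)$ is admissible. On $x\ge4$ we have
$\beta'=\frac12x^{-3/2}\beta^2$ and
\[
\frac{x\beta'}\beta\le\frac12,\qquad \frac{xv'}{1+v}\le\frac12,\qquad
\frac{x\U'}{\U}\le-2 .
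\]
Thus $(\beta(1+v)\U)'\le0$ there, and \eqref{null} gives
\[
2Q_R(u,A_0u)\le-\int_4^\infty\beta'n_+^2+C\|u\|_{Y^0}^2 .
\]
On $x\ge4$ the source is estimated by
\[
2\beta n_+(u)n_+(F)\le\beta'n_+(u)^2+2x^{3/2}n_+(F)^2 .
\]
Its remaining contributions are at most $C\|u\|_{Y^0}\|F\|_{Z^0}$,
because $\beta\le x^{1/2}$. These constants do not depend on $R$.

Lemma \ref{pert} and \eqref{fwd} now give $Q_R(u(t))\le C+C_R\e$. Finally,
$\beta\ge R^{1/2}/2$ for $x\ge R$, and $\pi+\phi_x=2n_+-vh\phi$. The last
term is handled by \eqref{hardy}, since $|vh|=x^{-3/2}$.
\end{proof}

Duality turns \eqref{fwd} into an estimate backward in time.

\begin{corollary}\label{back}
Let $\e\le\e_0$, and let $b$ solve \eqref{eq} with Schwartz data. Then
\[
\sup_{t\le0}\|\Lambda^{-N}b(t)\|_*^2+\int_{-\infty}^0|wb|_{-N-1/2}^2\,dt
\lesssim\|b(0)\|_*^2 .
\]
\end{corollary}

\begin{proof}
If $\dot u=A_\e u+F$, then $\frac d{dt}\sigma(b,u)=\sigma(b,F)$. Also
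$|\sigma(b(0),u(0))|\le\|b(0)\|_*\|u(0)\|_\E$. Apply \eqref{fwd}, first
with $F=0$ and arbitrary $u(t_0)$, then with $u(t_0)=0$ and arbitrary $F$
supported in $t_0<t<0$.
\end{proof}

\section{The relativistic solution in the distant past}\label{past}

We now describe $b_0(-T)$ for large $T$. On $x>1$ introduce
\[
t_\pm=t\pm\int\frac{dx}{1\mp v},\qquad
\tau=\frac{t_++t_-}2,\qquad y=\frac{t_+-t_-}2 .
\]
Then $\tau$ is Schwarzschild time and $y$ is the tortoise coordinate.
With $\p_\pm=\p/\p t_\pm$, the first component $\phi$ of $b_0$ satisfies
\begin{equation}\label{rw}
4\p_+\p_-\phi=-\mu\U\phi,\qquad \p_\pm\phi=(1\mp v)n_\pm,\qquad
|\mu\U|\lesssim\la y\ra^{-2}.
\end{equation}
For $t\le0$ it is supported in $\{x>1,\ t_\pm\le C\}$.

We use Price's law in the form proved by Tataru \cite{Tat}. A solution of
the wave equation on Schwarzschild with smooth compactly supported data
is $O(\la\tilde t+\tilde r\ra^{-1}\la\tilde t-\tilde r\ra^{-2})$ for
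$\tilde t\ge0$. The coordinates $(\tilde t,\tilde r)$ are Regge--Wheeler
near infinity and Eddington--Finkelstein near the horizon. Apply this to
$r^{-1}\phi Y_{\ell m}$ and its time derivative, after the reflection
$\tau\mapsto-\tau$. It gives
\begin{equation}\label{price}
|\phi|+|\phi_t|\lesssim\la\max(t_+,t_-)\ra^{-2}\qquad\text{for }t_\pm\le C.
\end{equation}
Integrate \eqref{rw} along null lines, starting from the edge of the
support. The convolution of $\la\cdot\ra^{-2}$ with itself is
$O(\la\cdot\ra^{-2})$. Hence, for $t\le-C$,
\begin{equation}\label{trans}
|\p_+\phi|\lesssim\la t_+\ra^{-2}\quad(x\le3),\qquad
|\p_-\phi|\lesssim\la t_-\ra^{-2}\quad(x\ge2).
\end{equation}
Therefore the radiation fields
\[
\psi_I(t_+)=\lim_{t_-\to-\infty}\phi,\qquad
\psi_H(t_-)=\lim_{t_+\to-\infty}\phi
\]
exist locally uniformly, and they belong to $H^1(\R)$. Let $x_T$ be the
point where $t_+=0$ on the slice $t=-T$. Put $\psi_T=\psi_I(\cdot-x_T)$.

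\begin{proposition}\label{rel}
As $T\to\infty$,
\[
\|b_0(-T)-(\psi_T,\psi_T')\|_*\to0,\qquad \N(b_0(-T))\to\N_U(f).
\]
\end{proposition}

\begin{proof}
We work on the slice $t=-T$, where $\phi$ is supported in $x\le CT$. Let
$\vartheta$ be a cutoff equal to one for $x\le2$ and zero for $x\ge3$.
Put $\phi_H=\vartheta\phi$ and $\phi_I=(1-\vartheta)\phi$. Since
$\pi=\mp\phi_x+2n_\pm-vh\phi$,
\begin{gather*}
b_0(-T)=(\phi_H,-\phi_H')+(\phi_I,\phi_I')+(0,\pi_1),\\
\pi_1=2\vartheta'\phi+2\vartheta n_++2(1-\vartheta)n_--vh\phi .
\end{gather*}

By \eqref{price} and \eqref{trans}, $|\phi_I|+|\phi_I'|\lesssim\la
x-x_T\ra^{-2}$. Also $t_+-(x-x_T)\to0$ when $x-x_T$ is bounded. Dominated
convergence gives $\|\phi_I-\psi_T\|\to0$, with bounded $H^1$ norms.

Near the horizon write $x=1+e^{-\kappa(T+s)}$. With a suitable constant
of integration, $t_-=s+O(x-1)$. As a function of $s$, $\phi_H$ and its
derivative are $O(\la s\ra^{-2})$, and $\phi_H\to\psi_H$ pointwise. Hence
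$\phi_H\to\psi_H$ in $H^{1/2}(ds)$, while $\|\phi_H\|_{L^2(dx)}\to0$.

The first three terms of $\pi_1$ are $O(T^{-2})$. So
\[
\|\jx\pi_1\|\lesssim T^{-1/2}+\|\jx^{-1/2}\phi\|\to0 .
\]
The first claim follows from the two inequalities after \eqref{hardy}.

For the second, recall that
$|\N(u_1,u_2)|\le\|u_1\|_*\|u_2\|_\E$. It gives
\[
\N(b_0(-T))=\N\big((\phi_H,-\phi_H')\big)+\N\big((\psi_T,\psi_T')\big)+o(1).
\]
After translation by $x_T$, $L$ converges to $D^2$ in the strong
resolvent sense. The spectral measures of $\psi_T$ and $\psi_T'$ thus
converge weakly. The bounds $\|\lambda\psi_T\|\le C$ and
$\|\lambda^{-1}\psi_T'\|\le C$ provide uniform integrability. So the
second term tends to $\||D|^{1/2}\psi_I\|^2$.

The operators $\lambda-|D|$ and $-\p\lambda^{-1}\p-|D|$ are bounded on
$L^2$. This follows from \eqref{fc1} on the part $\chi(\lambda)$, and
from \eqref{hardy} on the rest. The first term is therefore
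$\||D|^{1/2}\phi_H\|^2+o(1)$. In the double integral for this norm we
change variables to $s$, writing $\psi(s)=\phi_H(x)$:
\begin{align*}
\||D|^{1/2}\phi_H\|^2
&=\frac1{2\pi}\iint\frac{|\phi_H(x)-\phi_H(x')|^2}{(x-x')^2}\,dx\,dx'\\
&=\frac1{2\pi}\iint\frac{\kappa^2|\psi(s)-\psi(s')|^2}
{4\sinh^2(\kappa(s-s')/2)}\,ds\,ds'+\frac\kappa\pi\int\psi^2ds\\
&=\int\omega\coth\frac{\pi\omega}\kappa\,|\hat\psi(\omega)|^2d\omega .
\end{align*}
The last step uses Plancherel's theorem and
$\int_0^\infty\sin^2(ps)\sinh^{-2}s\,ds=\frac12(\pi p\coth\pi p-1)$.
Since $\psi\to\psi_H$ in $H^{1/2}$, we obtain \eqref{unruh}.
\end{proof}

We next show that, for small $\e$, the part of $b_\e$ which has left for
infinity does not come back.

\begin{lemma}\label{tail}
We have
\[
\lim_{T\to\infty}\ \limsup_{\e\to0}\int_{-\infty}^{-T}|wb_\e|_{-N-1/2}^2\,dt=0 .
\]
\end{lemma}

\begin{proof}
Let $F\in C_0^\infty$ be supported in $t<-T$, with
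$\int\|F\|_{Z^N}^2dt\le1$. Let $u=(\phi,\pi)$ be the solution with source
$F$ which vanishes in the distant past. Then
\[
\int\sigma(b_\e,F)\,dt=\sigma(b_\e(-T),u(-T)),\qquad \|u(-T)\|_\E\le C .
\]
Replace $b_\e(-T)$ by $(\psi_T,\psi_T')$. By Lemma \ref{local} and
Proposition \ref{rel}, the error vanishes in the iterated limit,
uniformly in $F$. By \eqref{inc},
\begin{align*}
|\sigma((\psi_T,\psi_T'),u(-T))|&=\Big|\int\psi_T(\pi+\phi_x)\,dx\Big|\\
&\lesssim\|\psi_T\|_{L^2(-\infty,R)}+(R^{-1/2}+C_R\e)^{1/2}.
\end{align*}
Take the supremum over $F$. Then let $\e\to0$, $T\to\infty$ and
$R\to\infty$, in this order.
\end{proof}

\section{Estimates for pair creation}\label{pair}

The estimates so far are in negative Sobolev norms, while $\N$ is at the
level of $|\cdot|_0$. To close this gap we compute the derivative of the
forms \eqref{Ns} along a solution $b=(\phi,\pi)$ of \eqref{eq}.

Put $m_1=m+\frac12v'\in\Psi^0(w^2)$. By \eqref{fc3},
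\begin{align*}
\frac d{dt}\N_s
&=\la\phi,(\tfrac12[X^a,G_+]-G_+m)\phi\ra
+\la\pi,(\tfrac12[X^a,G_-]+G_-m)\pi\ra\\
&=-s\big(\la\phi,v'G_+\phi\ra+\la\pi,v'G_-\pi\ra\big)\\
&\quad+\la\pi,m_1G_-\pi\ra-\la\phi,m_1G_+\phi\ra+O(|wb|_{s-1/2}^2).
\end{align*}
The terms with $m_1$ create pairs. They oscillate, and we remove them by
the correction
\[
\C_s=\la\phi,K\pi\ra,\qquad K=m_1G_-c^{-1}.
\]
Since $G_-L=G_+$,
\[
\frac d{dt}\C_s=\la\pi,cm_1c^{-1}G_-\pi\ra-\la\phi,m_1G_+\phi\ra
+\la\phi,[K,X_\e^*]\pi\ra .
\]
Let $\varpi(\xi)=\la\xi\ra c(\e\xi)$. Then
$K\in\Psi^{2s}(w^2\varpi^{-1})$, and
\[
cm_1c^{-1}-m_1\in\Psi^{-1}(w^2),\qquad
[K,X_\e^*]\in\Psi^{2s}(\jx^{-5/2}\varpi^{-1}).
\]
Subtracting the two identities gives the following.

\begin{lemma}\label{nf}
Let $d_s=|\varpi(D)^{-1/2}\jx^{-5/4}b|_s$. Then
$|\C_s|\lesssim d_s|b|_s$, and
\[
\frac d{dt}(\N_s-\C_s)=-s\big(\la\phi,v'G_+\phi\ra+\la\pi,v'G_-\pi\ra\big)
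+O\big(|wb|_{s-1/2}^2+d_s^2\big).
\]
\end{lemma}

The last condition in \eqref{disp} enters here. It gives
\begin{equation}\label{adia}
\varpi^{-1}\lesssim\e+\la\xi\ra^{-1},\qquad\text{so that}\qquad
d_s^2\lesssim\e|wb|_s^2+|wb|_{s-1/2}^2 .
\end{equation}

\begin{proposition}\label{quarter}
After decreasing $\e_0$, both $b=b_\e$ and $b=\dot b_\e$ satisfy
\[
\sup_{t\le0}|b|_{-1/4}^2+\int_{-\infty}^0|wb|_{-1/4}^2\,dt\le C
\qquad(\e\le\e_0).
\]
\end{proposition}

\begin{proof}
Both are solutions with data bounded in the Schwartz space, so Corollary
\ref{back} applies. Take $s=-1/4$ in Lemma \ref{nf}. By G\aa rding's
inequality, \eqref{adia} and interpolation, for small $\e$
\begin{align*}
\frac d{dt}(\N_s-\C_s)&\ge c_0|wb|_s^2-C|wb|_{-N-1/2}^2,\\
\N_s-\C_s&\ge c_0|b|_s^2-C|b|_{-N-1/2}^2 .
\end{align*}
Integrate from $t$ to $0$. Corollary \ref{back} bounds the negative
terms.
\end{proof}

Define
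\[
\Theta(T,\e)=\Big(\int_{-\infty}^{-T}|wb_\e|_{-3/4}^2\,dt\Big)^{1/2}.
\]
By Proposition \ref{quarter}, $\Theta\le C$, and $\Theta\to0$ as
$T\to\infty$ for each fixed $\e\le\e_0$. Interpolation with Lemma
\ref{tail} gives
\begin{equation}\label{Theta}
\lim_{T\to\infty}\limsup_{\e\to0}\Theta(T,\e)=0 .
\end{equation}
The bound on $\dot b_\e$ and the fundamental theorem of calculus give
\begin{equation}\label{supw}
\sup_{t\le-T}|wb_\e(t)|_{-3/4}^2\lesssim\Theta(T,\e).
\end{equation}

\begin{theorem}\label{osc}
For $\e\le\e_0$ and $t\le0$ we have $\N(b_\e(t))+|b_\e(t)|_0\le C$.
Moreover, for $0<\delta\le1$ and $t,t'\le-T$,
\[
|\N(b_\e(t))-\N(b_\e(t'))|\le C\delta+C_\delta\,\Theta(T,\e)^{1/4}.
\]
\end{theorem}

\begin{proof}
Write $b=b_\e$. We use Lemma \ref{nf} with $s=0$, and with
$\chi(\lambda/\delta)$ in place of $\chi(\lambda)$. By Corollary
\ref{back},
\begin{equation}\label{ir}
0\le\N(b)-\N_0(b)\lesssim\delta\|\Lambda^{-N}b\|_*^2\le C\delta,\qquad
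|b|_0^2\lesssim1+\N_0(b).
\end{equation}
The other constants in this proof may depend on $\delta$.

The bound \eqref{adia} is too weak for $d_0$, since $|wb|_0^2$ is not
known to be integrable. Instead we solve \eqref{eq} for the spatial
derivative:
\[
v\,\p b=-\dot b+cJb+Sb,
\]
where $S$ is a matrix with entries in $\Psi^0(1)$. Apply
$\varpi(D)^{-1}\jx^{-5/4}v^{-1}$, which lies in $\Psi^0(w\varpi^{-1})$
because $|v|\gtrsim\jx^{-1/2}$. The factor $\varpi^{-1}$ is bounded, and
it compensates for the order of $cJ$. We obtain
\[
|\varpi(D)^{-1}\jx^{-5/4}b|_{3/4}\lesssim|w\dot b|_{-1/4}+|wb|_{-1/4}.
\]
By the Cauchy--Schwarz inequality in frequency,
\[
d_0^2+|wb|_{-1/2}^2\lesssim\big(|w\dot b|_{-1/4}+|wb|_{-1/4}\big)\,|wb|_{-3/4}.
\]
Proposition \ref{quarter} and \eqref{supw} now imply
\[
\int_{-\infty}^{-T}\Big|\frac d{dt}(\N_0-\C_0)\Big|\,dt\lesssim\Theta,\qquad
|\C_0|\lesssim\Theta^{1/4}(1+\N_0)^{1/2}\quad(t\le-T).
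\]
Taking $T=0$ shows that $\N_0$ is bounded. For general $T$, the
oscillation of $\N_0$ on $(-\infty,-T]$ is then at most
$C_\delta\Theta^{1/4}$. Together with \eqref{ir}, this proves both claims.
\end{proof}

\section{Proof of the main theorems}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
For fixed $\e\le\e_0$, Theorem \ref{osc} shows that $\N(b_\e(-t))$ is
Cauchy as $t\to\infty$. Call its limit $\N_\e(f)$.

Given $\eta>0$, choose $\delta$ small and then $T$ large. By
\eqref{Theta} and Theorem \ref{osc}, $\N(b_\e)$ oscillates by at most
$\eta$ on $(-\infty,-T]$ for all small $\e$. By Proposition \ref{rel} we
may also assume that $\N(b_0)$ is within $\eta$ of $\N_U(f)$ there. On
$[-T,0]$, Lemma \ref{local} gives $\N(b_\e)\to\N(b_0)$ uniformly. This
proves (3), and also
\begin{equation}\label{var}
\N(b_{\e_n}(-t_n))\to\N_U(f)\qquad\text{whenever }\e_n\to0,\ t_n\to\infty .
\end{equation}

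It remains to treat a general state. Let $g_n$ be the vectors
\eqref{obs}, along a sequence as in (1) or (2). They are bounded in
$L^2$. They tend to zero weakly, by \eqref{supw}. Indeed, it suffices to
test against $\chi_1(L)\psi$, with $\chi_1\in C_0^\infty(0,\infty)$ and
$\psi$ Schwartz. These vectors are dense, and $\lambda^{\pm1/2}$ maps
them to Schwartz functions. Now
\[
e^{i(a(g_n)+a^*(g_n))}=e^{-\|g_n\|^2/2}e^{ia^*(g_n)}e^{ia(g_n)} .
\]
Taking matrix elements between coherent vectors, we see that
$e^{i(a(g_n)+a^*(g_n))}-e^{-\|g_n\|^2/2}$ tends to zero weakly. These
operators are uniformly bounded, so their traces against $\Gamma$ tend to
zero. This proves (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{form}]
For $-1\le t\le0$, let $b^n(t)$ solve \eqref{eq} with $\theta(t)X_{\e_n}$
in place of $X_{\e_n}$, and with $b^n(0)=b_{\e_n}(-t_n)$. The observable
is now given by \eqref{obs} evaluated at $b^n(-1)$.

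By Theorem \ref{osc} and Lemma \ref{local}, $|b^n(t)|_0\le C$. Corollary
\ref{back} bounds $\|\Lambda^{-N}b^n(0)\|_*$. By \eqref{XL},
$\|\Lambda^{-N}\lambda^{-1}\dot\pi^n\|\lesssim|b^n|_0$. Hence \eqref{ir}
holds on all of $[-1,0]$.

By \eqref{Theta} and \eqref{supw}, $b^n(0)\to0$ weakly in $|\cdot|_0$.
Pair $b^n$, through $\sigma$, with a solution having fixed test data at
time $t$. That solution converges strongly by Lemma \ref{local}. So
$b^n(t)\to0$ weakly for each $t$, and $|wb^n(t)|_{-1/2}\to0$ by
compactness.

Repeat the computation before Lemma \ref{nf}, with $s=0$ and with
$\theta K$ in place of $K$. The only new term is $\dot\theta\,\C_0$. By
\eqref{adia} and $K\in\Psi^0(w^2\varpi^{-1})$,
\[
|\C_0|+\Big|\frac d{dt}(\N_0-\theta\C_0)\Big|
\le C_\delta\big(\e_n|b^n|_0^2+|wb^n|_{-1/2}^2\big).
\]
The right side tends to zero, pointwise and boundedly. Letting
$n\to\infty$ and then $\delta\to0$, we get
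$\N(b^n(-1))-\N(b^n(0))\to0$. Now use \eqref{var} and the last paragraph
of the preceding proof.
\end{proof}

\appendix

\section{Computation of the Morawetz current}

We verify \eqref{mor}. On $x\ge x_0$ put $z=1/x$, so that $\mu=1-z$. The
vector fields $\p_\tau=\p_t$ and $\p_y=\mu\p_x-v\p_t$ are smooth across
the horizon. In terms of them,
\begin{gather*}
\phi_\tau=(1-v)n_++(1+v)n_-,\qquad \phi_y=(1-v)n_+-(1+v)n_-,\\
\phi_{\tau\tau}-\phi_{yy}+\mathcal V\phi=0,\qquad
\mathcal V=\mu\U=(1-z)(\nu^2z^2+z^3).
\end{gather*}
For a function $p(x)$ define
\begin{align*}
P^\tau&=\phi_\tau(p\phi_y+\tfrac12p_y\phi),\\
P^y&=-\tfrac12p(\phi_\tau^2+\phi_y^2-\mathcal V\phi^2)
-\tfrac12p_y\phi\phi_y+\tfrac1{12}p_{yy}\phi^2 .
\end{align*}
Differentiation gives
\begin{equation}\label{cur}
-\p_\tau P^\tau-\p_yP^y=p_y\phi_y^2+\tfrac13p_{yy}\phi\phi_y
-\big(\tfrac12p\mathcal V_y+\tfrac1{12}p_{yyy}\big)\phi^2 .
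\end{equation}
Take $p=2-3z$. On functions of $z$ we have $\p_y=-\mu z^2\p_z$, so
\begin{gather*}
p_y=3\mu z^2,\qquad p_{yy}=-3\mu z^3p,\qquad
p_{yyy}=3\mu z^4(6-20z+15z^2),\\
\mathcal V_y=-\mu z^3\big(\nu^2p+z(3-4z)\big).
\end{gather*}
Set $j_M=P^y$ and $e_M=(P^\tau-vP^y)/\mu$. Complete the square in
\eqref{cur} and divide by $\mu$:
\begin{multline*}
-\p_te_M-\p_xj_M=3z^2\big(\phi_y-\tfrac16zp\phi\big)^2\\
+\big(\tfrac12\nu^2z^3p^2+\tfrac16z^4(7-15z+9z^2)\big)\phi^2 .
\end{multline*}
The polynomial $7-15z+9z^2$ has negative discriminant. This proves the
first inequality in \eqref{mor}.

In terms of $n_\pm$ the current is
\begin{align*}
e_M&=p(1-v)(n_+^2+\tfrac14\U\phi^2)-p(1+v)(n_-^2+\tfrac14\U\phi^2)\\
&\quad+\tfrac32\mu z^2\phi(n_++n_-)+\tfrac14vz^3p\,\phi^2,\\
j_M&=-p\big((1-v)^2n_+^2+(1+v)^2n_-^2\big)\\
&\quad+\mu\big(\tfrac12p\,\U\phi^2-\tfrac32z^2\phi\phi_y
-\tfrac14z^3p\,\phi^2\big).
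\end{align*}
These expressions are smooth at $x=1$, so the identity holds there by
continuity. They give the other two bounds in \eqref{mor}. They also show
that $\int\zeta e_M$ is admissible.

\end{document}
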